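\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pow}{Pow}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
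\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title{Factorization statistics of matrices over local rings\\
and the twisted Grothendieck--Lefschetz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hyde expressed the expected value of a factorization statistic on monic polynomials over $\FF_q$ through the cohomology of point configurations in $\RR^3$. We extend his formula to every complete discrete valuation ring with residue field $\FF_q$, and to a family of distributions running from random polynomials to characteristic polynomials of random matrices. The statistic may depend on the factorizations over both the residue field and the fraction field. Its expected value is an explicit rational function of $q$, with no exception for wild ramification. For the factorization of a random characteristic polynomial over the fraction field, this function is invariant under $q\mapsto 1/q$. This proves the matrix analogue, proposed by Lapid and Shusterman, of a conjecture of Bhargava, Cremona, Fisher, and Gajovi\'c.
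\end{abstract}

\section{Introduction}

How likely is it that a random $3\times 3$ matrix over $\ZZ_p$ has an irreducible characteristic polynomial? We will see that the probability is exactly
\begin{equation}\label{eq cubic}
\frac13\cdot\frac{p^4+p^2+1}{p^4+p^3+p^2+p+1}.
\end{equation}
The leading term $1/3$ is the proportion of $3$-cycles in $S_3$, and can be found by reducing modulo $p$. The exact value cannot, since no fixed number of $p$-adic digits decides irreducibility. Nevertheless \eqref{eq cubic} holds even at the wild primes $2$ and $3$, and it is unchanged by $p\mapsto 1/p$.

Over a finite field, exact formulas of this kind are explained by a theorem of Hyde \cite{Hyde,Hyde2}. Let $\psi_d^k$ be the character of $S_d$ on $H^{2k}(\PConf_d(\RR^3),\QQ)$, where $\PConf_d$ denotes the space of $d$ distinct ordered points. Evaluate a class function $P$ of $S_d$ on a monic polynomial of degree $d$ through the degrees of its irreducible factors. Then
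\begin{equation}\label{eq hyde}
\frac1{q^d}\sum_{f\in\poly_d(\FF_q)}P(f)=\sum_{k=0}^{d-1}\frac{\langle P,\psi_d^k\rangle}{q^k}.
\end{equation}

We prove a formula that contains both \eqref{eq cubic} and \eqref{eq hyde}. Let $\OO$ be a complete discrete valuation ring, of any characteristic, with residue field $\FF_q$, uniformizer $\pi$, and fraction field $K$. Choose $M\in\Mat_d(\OO)$ and $v_1,\dots,v_n\in\OO^d$ according to Haar measure, conditioned on the vectors generating $\OO^d$ as an $\OO[M]$-module. Let $f$ be the characteristic polynomial of $M$, and let $\bar f$ be its reduction modulo $\pi$. For $n=1$, writing $M$ in the basis $v_1,Mv_1,\dots$ shows that $f$ is a uniformly random monic polynomial. For $n=\infty$ we impose no condition, so $M$ is a uniformly random matrix.

A class function $P$ of $S_d\times S_d$ can be evaluated on the pair formed by the factorization types of $\bar f$ over $\FF_q$ and of $f$ over $K$. Write $E_{d,n}(P)$ for its expected value, and put
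\[
c_{d,n}=\prod_{i=1}^d\frac{1-q^{-(n+i-1)}}{1-q^{-i}},\qquad\text{where }q^{-\infty}=0.
\]

\begin{thm}[Twisted Grothendieck--Lefschetz over $\OO$]\label{thm main}
Let $d\ge1$ and $1\le n\le\infty$. There are virtual characters $\psi_{d,n}^k$ of $S_d\times S_d$, built from Hyde's characters by the explicit formulas \eqref{eq F} and \eqref{eq psi}, such that for every $\OO$ and every $P$,
\[
E_{d,n}(P)=\frac1{c_{d,n}}\sum_{k\ge0}\frac{\langle P,\psi_{d,n}^k\rangle}{q^k}.
\]
The right hand side has the following properties.
\begin{enumerate}
\item It is a rational function of $q$.
\item If $n=1$ and $P$ depends only on $\bar f$, it agrees with \eqref{eq hyde} term by term.
\item If $n=\infty$ and $P$ depends only on the factorization over $K$, it is invariant under $q\mapsto1/q$.
\end{enumerate}
\end{thm}

The case $n=\infty$ gives the matrix analogue of \cite[Conj.~1.2]{BCFG} proposed by Lapid and Shusterman \cite[Conj.~C.4]{LS}. They point out that it was not known whether these probabilities depend only on $q$. We state the explicit formula and compare it with earlier work in Section~\ref{sec twist}, prove it in Sections~\ref{sec curves}--\ref{sec measure}, and compute examples in Section~\ref{sec examples}.

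\section{Factorization statistics}\label{sec fact}

Let $\poly_d(\OO)$ be the set of monic polynomials of degree $d$ in $\OO[y]$, with Haar probability measure $df$. Inseparable polynomials form a null set for all our distributions, and we ignore them. Write $\lambda(\bar f)$ and $\lambda(f)$ for the partitions of $d$ formed by the degrees of the irreducible factors over $\FF_q$ and over $K$, counted with multiplicity.

Our formula records two finer invariants. The \emph{splitting type} $\sigma(f)$ has one symbol $j^e$ for each field factor of $K[y]/(f)$ with residue degree $j$ and ramification index $e$. The integer $\delta(f)$ is defined by letting $q^{\delta(f)}$ be the index of $\OO[y]/(f)$ in its normalization. We encode types by monomials in indeterminates $p_j$ and $Y_{e,j}$:
\[
p_\lambda=\prod_ip_{\lambda_i},\qquad Y_\sigma=\prod_{j^e\in\sigma}Y_{e,j}.
\]

\begin{example}
Over $\ZZ_3$, the polynomial $f=y(y^2-3)$ has $\lambda(\bar f)=[1,1,1]$, $\lambda(f)=[2,1]$, $\sigma(f)=(1^2\,1)$, and $\delta(f)=1$. The polynomials $y^2-9$ and $y^2+9$ have the same reduction, but their splitting types are $(1\,1)$ and $(2)$.
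\end{example}

Here are the probabilities of the five splitting types for a random $3\times3$ matrix. We abbreviate $[m]=1+q+\dots+q^{m-1}$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|l}
\sigma&\text{probability}\\ \hline
(1\,1\,1)&\frac{q^4+q^2+1}{6[5]}\\
(1\,2)&\frac{[3]^2}{2[5]}-\frac{q[4]}{[6]}\\
(3)&\frac{[2]^2[3]}{3[5]}-\frac{q[2][3]}{[6]}+\frac{q^3[2]}{[8]}\\
(1^2\,1)&\frac{q[4]}{[6]}-\frac{q^2}{[5]}\\
(1^3)&\frac{q[2][3]}{[6]}-\frac{q[3]}{[5]}-\frac{q^3[2]}{[8]}
\end{array}
\]
Each row is invariant under $q\mapsto1/q$, and the third and fifth rows add up to \eqref{eq cubic}. The table is derived in Section~\ref{sec cubic}.

\section{Twisted Grothendieck--Lefschetz formulas}\label{sec twist}

We use symmetric functions in an auxiliary alphabet $X$, with power sums $\bp_j$, elementary functions $\be_j$, and complete functions $\bh_j$. Put $\bh(z)=\sum_j\bh_jz^j$. Let $\mathcal R$ be the polynomial ring over $\QQ(q,t)$ in the variables $p_j$, $\bp_j$, $Y_{e,j}$. The endomorphism $\Psi_j$ of $\mathcal R[[z]]$ raises $q,t,z$ to the $j$th power and sends $p_i,\bp_i,Y_{e,i}$ to $p_{ij},\bp_{ij},Y_{e,ij}$.

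For a symmetric function $g$, the plethysm $g[F]$ replaces the $j$th power sum by $\Psi_jF$. For $G\in\mathcal R$ we write $G[X_n]$ for the result of replacing $X$ by
\[
X_n=\frac{1-q^{-n}}{1-q^{-1}}.
\]
Thus $\bh_d[X_n]=c_{d,n}$.

Let $\Exp(F)=\exp\sum_j\Psi_jF/j$, let $\Log$ be its inverse, and set $\Pow(F,c)=\Exp(c\Log F)$ for $F\in1+z\mathcal R[[z]]$. Let $M_j(q)$ be the number of monic irreducibles of degree $j$ over $\FF_q$. Then
\begin{equation}\label{eq pow}
\Pow(F,q)=\prod_{j\ge1}(\Psi_jF)^{M_j(q)}=1+\sum_{m\ge1}\sum_{k=0}^{m-1}q^{m-k}\ch(\psi_m^k)[1-1/F],
\end{equation}
where $\ch$ is the Frobenius characteristic. The first equality is M\"obius inversion. The second is \eqref{eq hyde} when $F=1/(1-p_1z)$, and follows in general by substitution.

Next we attach an operator to each rational slope. Given $\theta:\ZZ_{>0}\to\ZZ$, define $\Delta_m^\theta$ by $\Delta_0^\theta=1$ and
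\begin{equation}\label{eq Delta}
\sum_{j=0}^m(-1)^j\,q^{-\sum_{i=0}^{j-1}(\theta(m)-\theta(m-i))}\,\be_j\,\Delta_{m-j}^\theta=0\qquad(m\ge1).
\end{equation}
We always write $s\in\QQ$ as $h/e$ in lowest terms, with $e\ge1$. Let $\Delta_s^+(z)$ and $\Delta_s^-(z)$ be the series $\sum_k\Delta^\theta_{ke}z^k$ for $\theta(m)=\lceil sm\rceil$ and $\theta(m)=\lfloor sm\rfloor$ respectively. Define a $\QQ(q,t)$-algebra endomorphism $\varphi_s$ of $\mathcal R$, fixing the $p_j$, by
\begin{equation}\label{eq phi}
\varphi_s\Big(\frac{\bh(qz)}{\bh(z)}\Big)=\frac{\Delta_s^+(qz)}{\Delta_s^-(z)},\qquad\varphi_s(Y_{i,j})=Y_{ei,j}.
\end{equation}
This determines $\varphi_s(\bh_k)$ recursively, dividing only by $q^k-1$. The substitution $\be_j\mapsto q^{-\binom j2}\be_j$ adds $m$ to $\theta(m)$ in \eqref{eq Delta}, and $\Delta_m^0=\bh_m$. Hence
\begin{equation}\label{eq shift}
\varphi_0=\mathrm{id},\qquad\varphi_1(\be_j)=q^{-\binom j2}\be_j,\qquad\varphi_{s+1}=\varphi_1\varphi_s.
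\end{equation}

Put $u=t/q$, and define operators on $\mathcal R[[z]]$ by
\[
\nabla(Gz^l)=u^{\binom l2}\varphi_1(G)z^l,\qquad
T_s(Gz^l)=q^{-h}u^{hl+(e-1)(h-1)/2}\,Gz^{l+e}\qquad(G\in\mathcal R).
\]
Define series $A=\sum A_mz^m$, $B=\sum B_mz^m$, and $C=\sum C_mz^m$ by $A_0=B_0=1$, $A_1=B_1=Y_{1,1}\be_1$, and
\begin{align}
A(qz)&=\Pow(B(z),q),& C(z)&=A(qz)/B(z),\label{eq A}\\
B&=\Big(\prod_{0<s<1}U_s\Big)\nabla A,& U_s&=\sum_{k\ge0}\varphi_s(C_k)\,T_s^k.\label{eq B}
\end{align}
The product is over rational $s$, increasing from left to right. It is finite modulo any power of $z$.

In degree $m\ge2$ these equations express $\big(1-q^{1-m}u^{\binom m2}\varphi_1\big)A_m$ in terms of lower degrees. This operator is diagonal in the basis $\be_\lambda$, with eigenvalues
\begin{equation}\label{eq poles}
1-t^{\binom m2}q^{\,1-\binom{m+1}2-\sum_i\binom{\lambda_i}2}.
\end{equation}
So there is a unique solution, and $A_m$ and $B_m$ are homogeneous of degree $m$ in $X$. Their denominators are products of $q$, factors $q^k-1$, and images of \eqref{eq poles} under the $\Psi_j$. Finally, set
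\begin{equation}\label{eq F}
F_d=\sum_{m=1}^d\sum_{k=0}^{m-1}q^{m-k-d}\,[z^d]\,\ch(\psi_m^k)\big[1-1/B(p_1z)\big].
\end{equation}

\begin{thm}[Splitting measure]\label{thm split}
For every $\OO$, every $d\ge1$, and $1\le n\le\infty$,
\[
E_{d,n}\big(p_{\lambda(\bar f)}\,Y_{\sigma(f)}\,t^{\delta(f)}\big)=\frac{F_d[X_n]}{c_{d,n}}\qquad(|t|\le1).
\]
\end{thm}

\begin{thm}[Reciprocity]\label{thm recip}
Let $P$ be a function of $\sigma(f)$, and regard $E_{d,n}(P)$ as a rational function of $q$. If $n=\infty$, it is invariant under $q\mapsto1/q$. If $n<\infty$, this substitution turns it into the expected value of $P$ conditioned on $\bar f=y^d$.
\end{thm}

Formula \eqref{eq hyde} is the counterpart for all polynomials of a theorem of Church, Ellenberg, and Farb \cite{CEF} on squarefree ones. Petersen and Tosteson \cite{PT} proved it geometrically and extended it to Weyl groups, still over $\FF_q$. We use it as an input, through \eqref{eq pow}.

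For $n=1$, rationality and reciprocity of the distribution of $\sigma(f)$ were conjectured in \cite{BCFG} and are already known. The tame case is treated in \cite{DD,Yin,GWY}, and the wild case in a companion paper announced in \cite{GWY}. Equations like \eqref{eq A} appear in \cite{BGMR,BCFG}. For $n=\infty$, Shen and Van Peski \cite{SVP} computed several eigenvalue statistics and noticed their symmetry. Lapid and Shusterman \cite{LS} verified their conjecture for $d=2$ and for the completely split type.

The difficulty for $n>1$ is that the density of $f$ is an orbital integral, which counts lattices stable under a matrix. For tamely ramified $f$, Waldspurger \cite{W89} computed such integrals recursively. Kivinen and Tsai \cite{KT} recast his recursion using a symmetric function attached to $f$ and one operator for each slope, and we borrow this framework. Our main step, Theorem~\ref{thm slope}, proves such a recursion with no tameness hypothesis. We regard $f$ as a curve on a regular surface and follow its lattices through blow-ups. The argument adapts the homogeneity method of Waldspurger and DeBacker \cite{W95,DeB} to two-dimensional regular local rings. Blow-up recursions for measures on curve germs were used in the motivic setting by Gorsky \cite{Gor}.

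\begin{proof}[Proof of Theorem \ref{thm main}]
Set $t=1$. Let $p_j'$ be the power sums for the second factor of $S_d\times S_d$, and define class functions by the Laurent expansion
\begin{equation}\label{eq psi}
F_d[X_n]\Big|_{Y_{e,j}=p'_{ej}}=\sum_k\ch(\psi_{d,n}^k)\,q^{-k}.
\end{equation}
The left side is rational in $q$, with finite poles only at $0$ and roots of unity. So the expansion converges for $q\ge2$. By Theorem~\ref{thm split}, the pair of types $(\lambda,\lambda')$ has probability
\[
\frac1{c_{d,n}\,z_\lambda z_{\lambda'}}\sum_k\frac{\psi^k_{d,n}(\lambda,\lambda')}{q^k},
\]
where $z_\lambda$ is the order of the centralizer of a permutation of type $\lambda$. Probabilities stay bounded as $q\to\infty$, so only $k\ge0$ occurs. Summing against $P$ gives the formula and (1).

For integrality, view $Y_{e,1},Y_{e,2},\dots$ as the power sums of one alphabet for each $e$. Consider the integral symmetric functions in all our alphabets, with coefficients in $\ZZ((q^{-1}))$. This ring is preserved by each $\varphi_s$, by the plethysms $\ch(\psi_m^k)[\,\cdot\,]$, and by division by \eqref{eq poles}. By induction it contains $A_m$, $B_m$, and $F_d$. The substitutions in \eqref{eq psi} preserve integrality, so each $\psi_{d,n}^k$ is a virtual character.

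If $n=1$, then $\bar f$ is uniform. The two series in (2) therefore agree at every prime power, and so they agree term by term. Part (3) follows from Theorem~\ref{thm recip}.
\end{proof}

\section{Random curves on a surface}\label{sec curves}

Let $R$ be a complete regular local ring of dimension two, with maximal ideal $\mm=(x,y)$ and residue field $\FF_q$. A \emph{curve} is a nonzero principal ideal $D=(f)$, and it is a \emph{branch} if $f$ is prime. Put $\OO_D=R/(f)$, and let $(D\cdot x)$ be the length of $R/(f,x)$. Let $\delta(D)$ be the colength of $\OO_D$ in its normalization, or $\infty$ if $D$ is not reduced.

Give the set of curves the image $dD$ of additive Haar measure on $R$, scaled so that $R^\times$ has mass $1$. If $I$ is an ideal with $f\notin I$ and $R/(f,I)$ finite, then
\begin{equation}\label{eq class}
\text{the curves $(f')$ with $(f',I)=(f,I)$ have total mass }|R/(f,I)|^{-1}.
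\end{equation}
Indeed, these $f'$ form the complement in $(f,I)$ of the subgroup $\mm f+I$, which has index $q$.

Suppose $\EE$ is a smooth $\FF_q$-curve on a regular surface. A \emph{family of degree $m$} on $\EE$ consists of curves $D_\pp$ in the completed local rings $R_\pp$ of the surface at the closed points of $\EE$, with $\sum_\pp\deg\pp\,(D_\pp\cdot\EE)=m$. Lengths at $\pp$ are taken over $R_\pp$. Families carry the product measure.

We use the standard facts about blowing up $\mm$; see \cite[\S9.2]{Liu}. If $D$ has multiplicity $m$, its strict transform is a family of degree $m$ on the exceptional line $\EE$, and meets $\EE$ in the divisor of the initial form of $f$. Its intersection number with the strict transform of $x=0$ is $(D\cdot x)-m$, and
\[
\delta(D)=\binom m2+\sum_\pp\deg\pp\;\delta(D_\pp).
\]

\begin{lem}\label{lem blow}
\begin{enumerate}
\item Localization carries $df$ on $\poly_m(\OO)$ to the measure on families of degree $m$ on $\mathbb A^1_{\FF_q}\subset\mathbb A^1_\OO$.
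\item Strict transform carries $q^{\binom{m+1}2}dD$, on curves of multiplicity $m$, to the measure on families of degree $m$ on the exceptional line.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\ge1$, classify families by their restrictions to the thickening $k\EE$. These classes generate the measurable sets, and each has mass $q^{-km}$ by \eqref{eq class}. Classify polynomials modulo $\pi^k$, and classify curves by the ideal $(f,\mm^{m+k})$, which has colength $\binom{m+1}2+km$. These classes also have mass $q^{-km}$ for the stated measures, and both maps send classes into classes.

For $k=1$, the classes on both sides correspond to the effective divisors of degree $m$ on $\EE$. So the total masses agree, and the numbers of classes agree for every $k$. It remains to prove injectivity on classes. In (1) this holds because monic polynomials generating the same ideal of $(\OO/\pi^k)[y]$ are equal.

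In (2), suppose the strict transforms of $f$ and $f'$ agree on $(k+1)\EE$. By induction we may rescale $f'$ so that $g=f'-f\in\mm^{m+k}$. A local equation $\xi$ of $\EE$ is a nonzerodivisor modulo $f/\xi^m$. From $g/\xi^m\in(f/\xi^m,\xi^{k+1})$ we therefore get $g/\xi^{m+k}\in(f/\xi^m,\xi)$ at every point. Thus the initial form of $f$ divides the degree $m+k$ form of $g$, and $f'\in(1+\mm^k)f+\mm^{m+k+1}$.
\end{proof}

Now blow up $\mm$, and continue to blow up the crossing points of the total transform of $xy=0$. This produces one exceptional line for each pair $(e,h)$ of coprime positive integers, along which $x$ and $y$ vanish to orders $e$ and $h$. Removing its two crossing points leaves a copy $\EE_{e,h}$ of $\mathbb G_m$. Explicitly, $\EE_{e,h}$ is the curve $x'=0$ in the chart
\begin{equation}\label{eq chart}
\operatorname{Spec}R[x',w^{\pm1}],\qquad w=y^e/x^h,\qquad x'=x^ay^b,\qquad ae+bh=1.
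\end{equation}

\begin{lem}\label{lem newton}
Suppose $i=(D\cdot x)$ and $j=(D\cdot y)$ are finite. After finitely many of these blow-ups, $D$ becomes a collection of families on the curves $\EE_{e,h}$. List each pair as often as the degree of its family, obtaining $(e_1,h_1),\dots,(e_N,h_N)$, and put
\[
\kappa=\sum_a\frac{(e_a-1)(h_a-1)}2+\sum_{a<b}\min(e_ah_b,\,e_bh_a).
\]
Then $(i,j)=\sum_a(e_a,h_a)$ and $\delta(D)=\kappa+\sum_\pp\deg\pp\;\delta(D_\pp)$. The measure $q^{i+j}dD$ is carried to $q^{N-\kappa}$ times the product measure.
\end{lem}

\begin{proof}
Induct on $i+j$, starting from the empty curve. Blow up once, and let $m$ be the multiplicity of $D$. The two crossing points have parameters $(x/y,y)$ and $(x,y/x)$. The intersection numbers there are $(i-m,m_1)$ and $(m_2,j-m)$, where $m=m_1+m_0+m_2$ and $m_0$ is the degree on $\EE_{1,1}$. A pair $(e,h)$ with $e>h$ is labeled $(e-h,h)$ at the first point, and symmetrically at the second.

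Induction gives $(i,j)=\sum(e_a,h_a)$ and $m=\sum\ell_a$, where $\ell_a=\min(e_a,h_a)$. On passing to the two crossing points, the term of $\kappa$ indexed by $a$ drops by $\binom{\ell_a}2$. The term indexed by $a<b$ drops by $\ell_a\ell_b$, which is all of it unless both pairs go to the same crossing point. Hence $\kappa=\binom m2+\kappa_1+\kappa_2$, where $\kappa_1,\kappa_2$ belong to the crossing points. This proves the formula for $\delta$. The statement about measures follows from Lemma~\ref{lem blow}(2) and the identity
\[
i+j-\tbinom{m+1}2=-\tbinom m2+(i-m+m_1)+m_0+(m_2+j-m).\qedhere
\]
\end{proof}

\section{Counting lattices}\label{sec lattices}

In this section $q$ is a fixed prime power, and symmetric functions have complex coefficients.

\subsection{Filtrations}

We consider modules $V$ of two kinds.
\begin{enumerate}
\item[(I)] The ring $R$ is as in Section~\ref{sec curves}, with $R/(x)\cong\FF_q[[y]]$. The module $V$ is finitely generated over the total fraction ring of a reduced curve prime to $x$. Its \emph{slopes} are the ratios $v(y)/v(x)$, for the valuations $v$ of the branches in its support.
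\item[(II)] The ring is $\OO[y]$ and $x=\pi$. The module $V$ is a finite dimensional $K$-vector space on which $y$ acts with squarefree minimal polynomial in $\OO[y]$. Lengths are taken over $\OO$.
\end{enumerate}
If all eigenvalues of $y$ have positive valuation, then (II) is the case $R=\OO[[y]]$ of (I).

A \emph{lattice} is a finitely generated submodule $L$ with $L[1/x]=V$. The length of $L/xL$ does not depend on $L$; call it the \emph{rank} of $V$. For real $r\ge0$, an \emph{$r$-filtration} is a decreasing, left continuous family of lattices $(V_a)_{a\in\RR}$ with
\[
xV_a=V_{a+1},\qquad yV_a\subset V_{a+r}.
\]
Its \emph{type} is the multiset $\alpha$ on $\RR/\ZZ$ in which $a$ has multiplicity $\alpha_a$, the length of $\gr_a=V_a/V_{a+}$. The size $|\alpha|$ is the rank of $V$.

Fix a Haar measure on $\Aut V$. Define
\[
N_V(r,\alpha)=\sum_{V_\bullet}\frac1{\vol\operatorname{Stab}(V_\bullet)},\qquad
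N_V(r)=\sum_\alpha N_V(r,\alpha)Z^\alpha,\qquad Z^\alpha=\prod_{a\in\RR/\ZZ}Z_a^{\alpha_a}.
\]
The first sum is over $\Aut V$-orbits of $r$-filtrations of type $\alpha$. It is finite because every lattice has bounded index in a lattice over the normalization, and the latter form a single orbit.

For a finite $\FF_q[y]$-module $U$, let $H_U=\sum Z^\alpha$ enumerate the flags of submodules indexed by $[0,1)$, according to the dimensions of their subquotients. This is a symmetric function, since the Hall algebra is commutative \cite[Ch.~II]{Mac}. A $0$-filtration is a lattice $V_0$ together with such a flag in $V_0/xV_0$. So $N_V(0)$ is symmetric, and we may define a symmetric function $\Gamma_V$ in $X$ by
\[
N_V(0)=\Gamma_V\big[Z/(1-q^{-1})\big].
\]

We write $N_D,\Gamma_D$ when $V$ is the fraction field of a branch $D$, and $N_f,\Gamma_f$ when $V=K[y]/(f)$. In these cases we normalize the measure on $V^\times$ as follows. On the units of the normalization, it is the additive measure giving volume $1$ to $\OO_D$, respectively to $\OO[y]/(f)$. Note that $\Gamma_D$ depends on the ideal $(x)$ but not on the choice of $y$, and that $\Gamma_D=\be_1$ when $(D\cdot x)=1$.

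Define a product on series in $Z$ by
\[
Z^\alpha*Z^\beta=q^{-b_r(\alpha,\beta)}Z^{\alpha+\beta},\qquad
b_r(\alpha,\beta)=\sum_{0\le a<1}\ \sum_{a\le c<a+r}\alpha_a\beta_c,
\]
and call the resulting algebra $\mathbb T_r$. The next two lemmas are versions of parabolic descent and the Weyl integration formula.

\begin{lem}\label{lem product}
In case (II), let $V=V'\oplus V''$, where $y$ has coprime characteristic polynomials $f',f''$ on the summands. For the product Haar measure,
\[
N_V(r)=|\Res(f',f'')|^{-1}\,N_{V''}(r)*N_{V'}(r).
\]
Consequently $\Gamma_{f'f''}=\Gamma_{f'}\Gamma_{f''}$ whenever $f'f''$ is squarefree.
\end{lem}

\begin{proof}
An $r$-filtration of $V$ induces $r$-filtrations on the subspace $V'$ and the quotient $V''$, say of types $\alpha'$ and $\alpha''$. Fix these. Let $\mathcal H=\operatorname{Hom}_K(V'',V')$, and let $\mathcal H_r$ consist of the maps sending each $V''_a$ into $V'_{a+r}$. Using a basis of $V''$ adapted to its filtration, we find $[\mathcal H_0:\mathcal H_r]=q^{b_r(\alpha'',\alpha')}$.

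Lifting this basis shows that the filtrations by $\OO$-lattices inducing the given ones are
\[
V_a=\{(v'+\phi v'',v''):v'\in V'_a,\ v''\in V''_a\},\qquad\phi\in\mathcal H/\mathcal H_0.
\]
Such a filtration is an $r$-filtration exactly when $y\phi-\phi y\in\mathcal H_r$. The map $\phi\mapsto y\phi-\phi y$ has determinant $\pm\Res(f',f'')$, so there are $|\Res(f',f'')|^{-1}q^{-b_r(\alpha'',\alpha')}$ choices. Since $\Aut V=\Aut V'\times\Aut V''$, the formula follows.

For the last claim take $r=0$. The resultant cancels against the change of Haar measure, because $\OO[y]/(f'f'')$ has index $|\Res(f',f'')|^{-1}$ in $\OO[y]/(f')\times\OO[y]/(f'')$.
\end{proof}

Put $\gamma_m=\prod_{i=1}^m(1-q^{-i})$ and $\gamma_\alpha=\prod_a\gamma_{\alpha_a}$. Suppose $y$ acts on $K^j$ by a scalar of valuation at least $r$. Counting all flags in $\FF_q^j$ shows that $N_{K^j}(r)$ is a nonzero constant, independent of $r$, times
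\[
\varepsilon_j=\sum_{|\alpha|=j}\frac{q^{-\sum_a\binom{\alpha_a}2}}{\gamma_\alpha}Z^\alpha=\be_j\big[Z/(1-q^{-1})\big].
\]
Applying Lemma~\ref{lem product} in both orders to two distinct scalars shows that the $\varepsilon_j$ commute in $\mathbb T_r$. So $\be_j\mapsto\varepsilon_j$ defines a ring homomorphism $\Theta_r$ from symmetric functions to $\mathbb T_r$. By definition, $N_V(0)=\Theta_0\Gamma_V$.

Fix a filtration of $K^m$ by $\OO$-lattices of type $\alpha$, and let $\fa_r$ be the set of matrices sending each $V_a$ into $V_{a+r}$. The stabilizer of the filtration is $\fa_0^\times$, and
\begin{equation}\label{eq vol}
\vol(\fa_r)/\vol(\fa_0^\times)=q^{-b_r(\alpha,\alpha)}/\gamma_\alpha.
\end{equation}

\begin{lem}\label{lem weyl}
The characteristic polynomial map carries the measure $dM/\vol(\fa_0^\times)$ on $\fa_r$ to $N_f(r,\alpha)\,df$.
\end{lem}

\begin{proof}
Identify $V=K[y]/(f)$ with $K^m$ by the basis of powers of $y$, and let $y_f$ be the companion matrix. The map
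\[
(g,f)\longmapsto(M,v)=(gy_fg^{-1},\,g\cdot1)
\]
is an isomorphism of $\OO$-schemes from $\GL_m\times\poly_m$ onto the scheme of matrices with a cyclic vector. It therefore preserves measure on integral points. By equivariance, $dM\,dv=|\det g|\,d^\times g\,df$ for all $g\in\GL_m(K)$, where $d^\times g=|\det g|^{-m}dg$.

Replacing $g$ by $g\xi$ with $\xi\in V^\times$ fixes $M$, and gives $dv=|\det(g\xi)|\,d^\times\xi$ for our measure on $V^\times$. Thus $dM$ is $df$ times the quotient measure on $\GL_m(K)/V^\times$. The double cosets $\fa_0^\times gV^\times$ with $gy_fg^{-1}\in\fa_r$ correspond to the orbits of $r$-filtrations of $V$ of type $\alpha$. Each has quotient measure $\vol(\fa_0^\times)/\vol\operatorname{Stab}$.
\end{proof}

\subsection{Homogeneity}

We now show that $\Gamma_V$ determines $N_V(r)$ until $r$ passes a slope of $V$. We first need some linear algebra over $\FF_q$.

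Let $G$ be a finite dimensional $\FF_q$-vector space graded by $\RR/\ZZ$, and let $\End_rG$ be its endomorphisms of degree $r$. The type $\tau$ of a flag of graded subspaces is the sequence of their graded dimensions. For $\bar y\in\End_rG$, let $i_\tau(\bar y)$ count the $\bar y$-stable flags of type $\tau$. Let $n_\tau(\bar y)$ count those on whose subquotients $\bar y$ acts by zero. Let $\mathcal I$ be the span of the functions $i_\tau$.

\begin{lem}\label{lem flags}
\begin{enumerate}
\item The $n_\tau$ span the $\Aut G$-invariant functions supported on nilpotent elements.
\item On nilpotent elements, every invariant function agrees with an element of $\mathcal I$.
\item Let $\phi(\bar y)$ count the decreasing graded flags $(G_c)_{c\in\RR}$, of prescribed graded dimensions, with $\bar yG_c\subset G_{c+\eta}$. If $\eta\le0$, then $\phi\in\mathcal I$.
\end{enumerate}
\end{lem}

\begin{proof}
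(1) By the graded Jordan form, a nilpotent orbit is determined by the type of its flag of kernels $\ker\bar y^k$. Let $\tau$ be this type for $\bar y_0$. Then $n_\tau(\bar y_0)=1$. If $n_\tau(\bar y)\ne0$, then $\dim\ker\bar y^k\ge\dim\ker\bar y_0^k$ for all $k$, with equality throughout only on the orbit of $\bar y_0$. So these functions form a triangular basis.

(2) Consider the M\"obius number $\mu(0,G)$ of the lattice of $\bar y$-stable graded subspaces. It is an alternating count of stable flags. If $\bar y$ is nilpotent and nonzero, it vanishes, since $G$ is not a join of atoms \cite[\S\S3.8--3.9]{Stanley}. If $\bar y=0$, it is $\pm$ a power of $q$ depending only on the graded dimension. Apply this to every subquotient of a stable flag of type $\tau$. On nilpotent elements, a nonzero multiple of $n_\tau$ is then a signed sum of the $i_{\tau'}$ over refinements $\tau'$ of $\tau$. Now use (1).

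(3) Take Fourier transforms for the trace pairing of $\End_rG$ with $\End_{-r}G$. The annihilator of the maps preserving a flag consists of the maps strictly lowering it. So the transform of $i_\tau$ is a nonzero multiple of $n_\tau$ on $\End_{-r}G$. The function $\phi$ is a sum of indicators of subspaces, each containing all the maps that preserve some flag. Its transform is therefore invariant and supported on nilpotent elements. Apply (1) and transform back.
\end{proof}

\begin{prop}\label{prop homog}
Let $s>0$ be real. Then $\Theta_s$ is injective, and $N_V(s)=\Theta_s\Gamma_V$ for every $V$ of kind (I) whose slopes are all at least $s$.
\end{prop}

\begin{proof}
Consider together all such $V$ of a fixed rank $m$, over all rings $R$ with residue field $\FF_q$ and with all Haar measures. For $0\le r\le s$, let $\mathcal W_r$ be the span of the functions $V\mapsto N_V(r,\alpha)$. It is finite dimensional. Indeed, $N_V(r,\alpha)$ depends on $\alpha$ only through the sequence of multiplicities of the jumps in $[0,1)$ and, for each jump $a$, the number of jumps in $[a,a+r)$. We claim that $\mathcal W_r$ is locally constant in $r$.

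For an $r$-filtration, $y$ induces an endomorphism $\bar y$ of degree $r$ of $G=\bigoplus_{a\in\RR/\ZZ}\gr_a$. If $r<s$, it is nilpotent. To see this choose $r<h/e<s$. Then $y^e/x^h$ is topologically nilpotent on $V$, so $y^{ek}V_a\subset V_{a+hk}$ for large $k$.

Fix $r$ and $\alpha$, and let $\mathcal J\subset\RR$ be the set of jumps. Choose $\epsilon>0$ so that distinct points of $\mathcal J\cup(\mathcal J+r)$ are more than $4\epsilon$ apart. Let $r'\in[0,s]$ satisfy $|r'-r|<\epsilon$, and obtain $\alpha'$ by moving each point of the multiset $\alpha$ by less than $\epsilon$.

An $r'$-filtration $V'_\bullet$ of type $\alpha'$ gives an $r$-filtration of type $\alpha$ and a flag in its space $G$, namely
\[
V_a=V'_{a-\epsilon}\quad(a\in\mathcal J),\qquad G_c=\bigoplus_{a\in\mathcal J/\ZZ}V'_{a+c}/V_{a+}\quad(|c|\le\epsilon).
\]
Extend the flag by $G$ for $c<-\epsilon$ and by $0$ for $c>\epsilon$. It satisfies $\bar yG_c\subset G_{c+r'-r}$. Conversely, an $r$-filtration and a flag of these dimensions satisfying this condition give an $r'$-filtration. The preimages of the $G_c$ are indeed $R$-modules: for $r>0$ the ideal $\mm$ kills each $\gr_a$, and for $r=0$ the flag is $y$-stable. Thus
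\begin{equation}\label{eq perturb}
N_V(r',\alpha')=\sum_{V_\bullet}\frac{\phi(\bar y)}{\vol\operatorname{Stab}(V_\bullet)}.
\end{equation}
The sum is over orbits of $r$-filtrations of type $\alpha$, and $\phi$ is the flag count of Lemma~\ref{lem flags}(3) with $\eta=r'-r$. For suitable $\alpha'$ we obtain $\phi=i_\tau$ when $\eta=0$, and $\phi=n_\tau$ for all small $\eta>0$.

If $r'\le r$, then $\phi\in\mathcal I$ by Lemma~\ref{lem flags}(3). If $r'>r$, then $r<s$, and Lemma~\ref{lem flags}(2) lets us replace $\phi$ by an element of $\mathcal I$. Either way \eqref{eq perturb} lies in $\mathcal W_r$. The space of multisets of size $m$ on $\RR/\ZZ$ is compact, so $\mathcal W_{r'}\subset\mathcal W_r$ for all $r'$ near $r$.

In the other direction, $N_V(r,\alpha)=N_V(r',\alpha)$ for $r'$ slightly smaller than $r$. If $r<s$, Lemma~\ref{lem flags}(1) writes the constant $1$ on nilpotent elements in terms of the $n_\tau$. So $N_V(r,\alpha)$ lies in $\mathcal W_{r'}$ for $r'$ slightly larger than $r$. As $\mathcal W_r$ is finite dimensional, this proves the claim. Hence $\mathcal W_0=\mathcal W_s$.

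For $\lambda\vdash m$, let $y$ act on the summands of $V^\lambda=\bigoplus_iK^{\lambda_i}$ by distinct scalars of valuation at least $s$. By Lemma~\ref{lem product}, we can scale the Haar measure so that $N_{V^\lambda}(r)=\Theta_r\be_\lambda$ for all $r\le s$. Write $\Gamma_V=\sum c_\lambda\be_\lambda$. Evaluation at the formal combination $V-\sum c_\lambda V^\lambda$ kills $\mathcal W_0$, hence also $\mathcal W_s$. This says that $N_V(s)=\Theta_s\Gamma_V$. In the same way $\ker\Theta_s=\ker\Theta_0=0$.
\end{proof}

\subsection{The slope formula}

Fix $s=h/e>0$ and put $\kappa_k=k(e-1)(h-1)/2+\binom k2eh$. For a type $\beta$ of size $k$, let $\tilde\beta_a=\beta_{ea}$. The types $\tilde\beta$ are exactly those of size $ke$ that are invariant under translation by $1/e$. For $\beta'$ of size $k'$ we have
\[
b_s(\tilde\beta,\tilde\beta')=ehkk'=\kappa_{k+k'}-\kappa_k-\kappa_{k'}.
\]
So $\iota_s(Z^\beta)=q^{-\kappa_k}Z^{\tilde\beta}$ defines a ring homomorphism $\mathbb T_0\to\mathbb T_s$.

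We will use the following observation twice:
\begin{equation}\label{eq exact}
\text{if all slopes of $V$ equal $s$, every $s$-filtration satisfies }yV_a=V_{a+s}.
\end{equation}
Indeed, in rank $m$ the length of $V_a/yV_a$ is $sm$. The length of $V_a/V_{a+s}$ is at most this, and is a left continuous step function of $a$ with mean $sm$.

\begin{lem}\label{lem theta}
$\Theta_s\varphi_s=\iota_s\Theta_0$.
\end{lem}

\begin{proof}
Let $J_m$ be the integral of $\Gamma_f\,df$ over the monic $f$ of degree $m$ whose roots all have valuation at least $s$. Every matrix in $\fa_s$ has such a characteristic polynomial. So Proposition~\ref{prop homog}, Lemma~\ref{lem weyl}, and \eqref{eq vol} give
\[
\Theta_sJ_m=\sum_{|\alpha|=m}\frac{q^{-b_s(\alpha,\alpha)}}{\gamma_\alpha}Z^\alpha.
\]
Put $\theta(m)=\lceil sm\rceil$. We claim that
\begin{equation}\label{eq J}
\sum_{j=0}^m(-1)^jq^{-j\theta(m)}\be_jJ_{m-j}=0\qquad(m\ge1).
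\end{equation}
Apply the injective map $\Theta_s$ and take the coefficient of $Z^\alpha$. Let $\omega(c)=\sum_{c-s<a\le c}\alpha_a$. For a submultiset $\beta$ of $\alpha$,
\[
b_s(\beta,\alpha-\beta)+b_s(\alpha-\beta,\alpha-\beta)=b_s(\alpha,\alpha)-\sum_{c\in\RR/\ZZ}\beta_c\,\omega(c).
\]
Summing over $\beta$ by the $q$-binomial theorem, the coefficient is
\[
\frac{q^{-b_s(\alpha,\alpha)}}{\gamma_\alpha}\prod_{c\in\RR/\ZZ}\ \prod_{i=0}^{\alpha_c-1}\big(1-q^{\omega(c)-i-\theta(m)}\big).
\]
The periodic integer valued function $\omega$ has mean $sm$, and it jumps upward at $c$ by at most $\alpha_c$. If $\omega$ is constant, it equals $\theta(m)$ and a factor with $i=0$ vanishes. Otherwise $\min\omega<\theta(m)\le\max\omega$. Then $\omega(c)-\alpha_c<\theta(m)\le\omega(c)$ for some $c$, and again a factor vanishes. This proves \eqref{eq J}, for any real $s>0$.

Comparison with \eqref{eq Delta} gives $J_m=q^{-\theta(1)-\dots-\theta(m)}\Delta_m^\theta$. Increasing $s$ slightly gives the same formula, with $\theta(m)=\lfloor sm\rfloor+1$, for the integral $J'_m$ over those $f$ whose roots have valuation greater than $s$. Put
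\[
\nu_k=\sum_{m=1}^{ke}\lceil sm\rceil=ehk^2-\kappa_k.
\]
Adding a constant to $\theta$ does not change $\Delta^\theta_m$, so
\[
\Delta_s^+(z)=\sum_kq^{\nu_k}J_{ke}z^k,\qquad\Delta_s^-(z)=\sum_kq^{\nu_k+k}J'_{ke}z^k.
\]

Let $I_k$ be the integral of $\Gamma_f\,df$ over the $f$ of degree $ke$ whose roots all have valuation exactly $s$. A polynomial counted by $J_{ke}$ factors uniquely into its part of slope $s$ and its part of larger slopes. The Jacobian of multiplication is the resultant, so Lemma~\ref{lem product} gives
\[
J_{ke}=\sum_{k'+k''=k}q^{-ehk'k''}I_{k'}J'_{k''e}.
\]
Since $\nu_k-\nu_{k'}-\nu_{k''}=ehk'k''$, this says that
\[
\varphi_s\big(\bh(qz)/\bh(z)\big)=\sum_kq^{\nu_k+k}I_kz^k.
\]

By \eqref{eq exact}, a matrix in $\fa_s$ has all slopes $s$ exactly when it carries each $V_a$ onto $V_{a+s}$. Such matrices exist only for types $\tilde\beta$. They then form a coset $M_0\fa_0^\times$, of volume $|\det M_0|^{ke}\vol(\fa_0^\times)=q^{-ehk^2}\vol(\fa_0^\times)$. Proposition~\ref{prop homog} and Lemma~\ref{lem weyl} now yield
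\[
\Theta_s\big(q^{\nu_k+k}I_k\big)=q^{k-\kappa_k}\sum_{|\beta|=k}Z^{\tilde\beta}=\iota_s\big(q^k\bh_k[Z]\big).
\]
On the other hand, $\Theta_0\big(\bh(qz)/\bh(z)\big)=\sum_kq^k\bh_k[Z]z^k$. The two homomorphisms therefore agree on generators.
\end{proof}

\begin{thm}[Slope formula]\label{thm slope}
Let $R$ be as in (I), and let $D$ be a branch of slope $s=h/e$. Let $D_\pp$ be its strict transform at the point $\pp\in\EE_{e,h}$ through which it passes, and put $j=\deg\pp$. Define $\Gamma_{D_\pp}$ over $R_\pp$ using the equation $x'$ of $\EE_{e,h}$. Then
\[
\Gamma_D=\varphi_s\Big(\Gamma_{D_\pp}\big|_{\bp_i\mapsto\bp_{ij}}\Big).
\]
\end{thm}

\begin{proof}
Write $(D\cdot x)=ke$. By \eqref{eq chart}, $\OO_{D_\pp}=\OO_D[x',w^{\pm1}]$ inside the common fraction field $V$. By \eqref{eq exact}, an $s$-filtration of $V$ satisfies $wV_a=V_a$ and $x'V_a=V_{a+1/e}$. Thus $(V_{a/e})_a$ is a $0$-filtration over $(R_\pp,x')$. Every such $0$-filtration arises in this way, because $x/x'^e$ and $y/x'^h$ are powers of $w$.

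Lengths over $R$ are $j$ times lengths over $R_\pp$. By Lemma~\ref{lem newton}, $[\OO_{D_\pp}:\OO_D]=q^{\kappa_k}$, and this is the ratio of the two Haar measures on $V^\times$. Since $R_\pp$ has residue field $\FF_{q^j}$, we obtain
\[
N_D(s)=\iota_s\Big(N_{D_\pp}(0)\big|_{Z_a\mapsto Z_a^j}\Big)=\iota_s\Theta_0\Big(\Gamma_{D_\pp}\big|_{\bp_i\mapsto\bp_{ij}}\Big).
\]
Now apply Lemma~\ref{lem theta} and both assertions of Proposition~\ref{prop homog}.
\end{proof}

If $(D\cdot x)\ge2$, this step lowers the rank or $\delta$, and $\kappa_k\le\delta(D)$ bounds $h$. So the theorem computes every $\Gamma_D$ in finitely many steps. It also shows that only finitely many values occur for given $q$, rank, and $\delta$.

\section{The splitting measure}\label{sec measure}

\begin{proof}[Proof of Theorem \ref{thm split}]
\emph{The density.} Let $H_{\bar M}$ be the flag enumerator of the $\FF_q[y]$-module defined by $M$ modulo $\pi$. Sum Lemma~\ref{lem weyl}, with $r=0$, over the flags in $\FF_q^d$. This shows that
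\begin{equation}\label{eq density}
H_{\bar M}[Z]\,dM\quad\text{is carried to}\quad\gamma_d\,\Gamma_f\big[Z/(1-q^{-1})\big]\,df.
\end{equation}
By Lemma~\ref{lem weyl} and \eqref{eq vol} we also have $\int\Gamma_f\,df=\bh_d$.

Splitting off one step of a flag gives, for a single variable $\xi$,
\begin{equation}\label{eq coproduct}
H_U[Z+\xi]=\sum_{U'\subset U}H_{U'}[Z]\,\xi^{\dim U/U'}.
\end{equation}
In particular $\sum_{U'}H_{U'}[1-q^{-n}]\,q^{-n\dim U/U'}=1$. The probabilities that $n$ random vectors generate a module satisfy the same recursion, so they equal $H_U[1-q^{-n}]$. By Nakayama's lemma and \eqref{eq density}, the distribution of $f$ is $\Gamma_f[X_n]\,df/c_{d,n}$.

\emph{The local integrals.} Let $(R,x)$ be as in (I). For a reduced curve $D$ prime to $x$, put
\[
W(D)=t^{\delta(D)}\prod_{D'}Y_{e(D'),j(D')}\,\Gamma_{D'}.
\]
The product is over the branches of $D$. Here $e(D')$ is the valuation of $x$ in the normalization of $D'$, and $j(D')$ is its residue degree. Put $W(D)=0$ if $D$ is not reduced. By Theorem~\ref{thm slope} and the remark after it, the integrals
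\[
B_m(R,x)=q^m\int_{(D\cdot x)=m}W(D)\,dD
\]
exist as formal power series in $t$. We claim that $B_m(R,x)=B_m$ for all $(R,x)$ and all $q$. This is clear for $m\le1$.

Weight a family by the product of the $W(D_\pp)$, replacing $t,\bp_i,Y_{e,i}$ by $t^j,\bp_{ij},Y_{e,ij}$ at each point of degree $j$. For a curve $\EE$, form the series whose $l$th coefficient is $q^l$ times the integral of this weight over families of degree $l$. To whatever order the claim is known, a point of degree $j$ contributes the factor $\Psi_jB$. To that order, \eqref{eq pow} and \eqref{eq A} show that the series is $A(qz)$ for $\EE\cong\mathbb A^1$ and $C(z)$ for $\EE\cong\mathbb G_m$.

Blow up $R$ once. The exceptional line meets the strict transform of $x=0$ in a point with parameters $(x/y,y)$. Let $(i,j)$ be the intersection numbers of the transform of $D$ there, and let $l$ be its degree on the remaining affine line. Then $D$ has multiplicity $j+l$, and $m=i+j+l$.

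Apply Lemma~\ref{lem newton} at the special point. A curve labeled $(e-h,h)$ there is the curve $\EE_{e,h}$ for the parameters $(x,y)$, with $0<h/e<1$. By Theorem~\ref{thm slope}, the weight of a family on it enters $W(D)$ through $\varphi_{h/e}$. This includes the action on the $Y$ variables, because $x$ has order $e$ along $\EE_{e,h}$. The weight of the family on the affine line enters through $\varphi_1$; at its point $y/x=0$, apply the theorem with $x+y$ in place of $y$. Lemmas~\ref{lem blow} and~\ref{lem newton} therefore give
\begin{equation}\label{eq local}
B_m(R,x)=\sum u^{\binom{j+l}2+\kappa}\,q^{-j}\,\varphi_1(A_l)\prod_{0<s<1}\varphi_s(C_{k_s}).
\end{equation}
The sum is over $l$ and the degrees $k_s$ of the families, with $l+\sum_sk_se=m$. For the moment, $A_l$ and $C_k$ in \eqref{eq local} stand for the corresponding integrals over families.

List the pairs $(e_a,h_a)$, with multiplicity, in order of increasing slope. Then $j=\sum h_a$. The calculation in the proof of Lemma~\ref{lem newton} shows that
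\[
\binom{j+l}2+\kappa=\binom l2+\sum_a\Big(\frac{(e_a-1)(h_a-1)}2+h_a\Big(l+\sum_{b>a}e_b\Big)\Big).
\]
Thus \eqref{eq local} is precisely the degree $m$ part of \eqref{eq B}. Its right side involves only integrals $B_{m'}(R_\pp,x')$ with $m'\le m$, and those with $m'=m$ carry the factor $t^{\binom m2}$. The claim follows by induction on $m$ and, for fixed $m\ge2$, on the power of $t$.

\emph{The global integral.} An irreducible $f$ defines a branch at one point of $\mathbb A^1_{\FF_q}$, say of degree $j$. Its lattices are those of the branch, with lengths multiplied by $j$. So $\Gamma_f$ is the symmetric function of that branch with $\bp_i$ replaced by $\bp_{ij}$. Lemmas~\ref{lem blow}(1) and~\ref{lem product} now give
\begin{equation}\label{eq global}
\sum_dq^dz^d\int_{\poly_d(\OO)}p_{\lambda(\bar f)}\,Y_{\sigma(f)}\,t^{\delta(f)}\,\Gamma_f\,df=\Pow\big(B(p_1z),q\big).
\end{equation}
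By \eqref{eq pow}, the integral in degree $d$ is $F_d$. Substituting $X=X_n$ proves the theorem as an identity of power series in $t$. By \eqref{eq poles} there are no poles with $|t|\le1$, so the identity holds on that disc.
\end{proof}

From now on $t=1$. We record three consequences of the proof:
\begin{equation}\label{eq AB}
A_d=\int Y_{\sigma(f)}\Gamma_f\,df,\qquad
B_d=q^d\int_{\bar f=y^d}Y_{\sigma(f)}\Gamma_f\,df,\qquad
A_d|_{Y=1}=B_d|_{Y=1}=\bh_d.
\end{equation}
The value of $B_d|_{Y=1}$ follows from that of $A_d|_{Y=1}$ by \eqref{eq A}, since $\Pow(\bh(z),q)=\bh(qz)$.

\begin{proof}[Proof of Theorem \ref{thm recip}]
Let a bar denote $q\mapsto1/q$, with $X$, $Y$, and $z$ fixed. By \eqref{eq Delta}, $\overline{\Delta_s^\pm}=\Delta_{-s}^\mp$. So \eqref{eq phi} gives $\overline{\varphi_sG}=\varphi_{-s}\bar G$ for all $G$. In particular $\bar\nabla=\nabla^{-1}$. Applying both sides to $z^l$ also shows that
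\[
\nabla\,\overline{T_s}\,\nabla^{-1}=q\,T_{1-s}.
\]

We prove by induction that $\bar A_d=B_d$. This is clear for $d\le1$. Assume it in degrees below $d$, where $d\ge2$. Then $\bar C(z)\equiv1/C(z/q)$ modulo $z^d$. Each $T_s$ with $0<s<1$ raises degree by at least two, so only the $C_k$ with $k<d$ affect $U_s$ modulo $z^{d+1}$. Using \eqref{eq shift}, we get
\[
\nabla\,\overline{U_s}\,\nabla^{-1}=\sum_k\varphi_{1-s}(q^k\bar C_k)\,T_{1-s}^k\equiv U_{1-s}^{-1}\pmod{z^{d+1}}.
\]
The map $s\mapsto1-s$ reverses order. Hence the conjugate of \eqref{eq B} becomes $\bar A\equiv(\prod U_s)\nabla\bar B$ modulo $z^{d+1}$.

The conjugate of \eqref{eq A} is $\bar A(z/q)=\Pow(\bar B(z),1/q)$, or equivalently $\bar B(qz)=\Pow(\bar A(z),q)$. Subtracting the original equations from these two, we find in degree $d$ that
\[
\bar A_d-B_d=q^{-\binom d2}\varphi_1(\bar B_d-A_d),\qquad\bar B_d-A_d=q^{1-d}(\bar A_d-B_d).
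\]
The eigenvalues \eqref{eq poles} are nonzero, so $\bar A_d=B_d$.

It follows that the conjugate of $E_{d,n}(Y_{\sigma(f)})=A_d[X_n]/\bh_d[X_n]$ is
\begin{equation}\label{eq conj}
B_d[\bar X_n]\big/\bh_d[\bar X_n].
\end{equation}
For finite $n$ we have $\bar X_n=q^{n-1}X_n$. By homogeneity and \eqref{eq AB}, the ratio \eqref{eq conj} is the expected value conditioned on $\bar f=y^d$.

For $n=\infty$ we have $\bar X_\infty=1/(1-q)$, which corresponds to the plethystic substitution $Z=-q^{-1}$ in \eqref{eq density}. By \eqref{eq coproduct}, $H_U[-q^{-1}]=q^{-\dim U}\mu(0,U)$. For nilpotent $\bar M$ this vanishes unless $\bar M=0$, as in Lemma~\ref{lem flags}(2). So by \eqref{eq AB}, the ratio \eqref{eq conj} is the average of $Y_{\sigma(f)}$ over $\pi\Mat_d(\OO)$. Dividing a matrix by $\pi$ does not change its splitting type, so this average is $E_{d,\infty}(Y_{\sigma(f)})$.
\end{proof}

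\section{Examples}\label{sec examples}

\subsection{Statistics of the reduction}

Suppose $P$ depends only on $\lambda(\bar f)$, so that we may set $Y=1$. By \eqref{eq AB}, the series $B(p_1z)[X_n]$ is then $\prod_{0\le i<n}(1-q^{-i}p_1z)^{-1}$. Since $\Pow(\,\cdot\,,q)$ is multiplicative,
\[
F_d[X_n]=\sum_{d_0+d_1+\dots=d}\ \prod_{0\le i<n}\ \sum_k\frac{\ch(\psi_{d_i}^k)}{q^{k+id_i}},
\]
where $\ch(\psi_0^0)=1$. The coefficients are genuine characters. They come from the cohomology of $\PConf_d$ of $n$ disjoint copies of $\RR^3$, with the grading shifted by $i$ for each point in the $i$th copy. For $n=1$ we recover \eqref{eq hyde}.

\subsection{The sign character in degree two}

Put $Q=1/q$. From \eqref{eq phi} we get $\varphi_{1/2}\be_1=\be_1^2-(1+Q)\be_2$. Equations \eqref{eq A} and \eqref{eq B} read
\[
A_2=QB_2+\tfrac12(1-Q)\big(Y_{1,1}^2\be_1^2+Y_{1,2}\bp_2\big),\qquad
B_2=Q\varphi_1A_2+(1-Q)Y_{2,1}\,\varphi_{1/2}\be_1.
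\]
The coefficient of $Y_{1,1}^2$ in $A_2$ is $\be_1^2/(2+2Q)$. So $f$ splits over $K$ with probability $\frac{1-Q^n}{2(1-Q^{n+1})}$, and for finite $n$,
\[
E_{2,n}\big(\sgn\lambda(f)\big)=-\frac1{1+q+\dots+q^n}.
\]
For $n=1$ this is $-q^{-1}+q^{-2}-q^{-3}+\cdots$. Hence the sum in Theorem~\ref{thm main} cannot be made finite, and the virtual characters cannot be replaced by genuine ones.

\subsection{Matrices of size three}\label{sec cubic}

Two more slopes are needed:
\begin{align*}
\varphi_{1/3}\be_1&=\be_1^3-(2+Q)\be_1\be_2+(1+Q+Q^2)\be_3,\\
\varphi_{2/3}\be_1&=\be_1^3-(1+2Q)\be_1\be_2+Q(1+Q+Q^2)\be_3.
\end{align*}
In degree three our equations are
\begin{align*}
q^3A_3&=qB_3+q(q-1)B_1B_2+\tbinom q3B_1^3+qM_2(q)\,B_1\Psi_2B_1+M_3(q)\,\Psi_3B_1,\\
B_3&=Q^3\varphi_1A_3+(1-Q)\Big(QY_{1,1}Y_{2,1}\,\be_1\,\varphi_{1/2}\be_1+Y_{3,1}\big(\varphi_{1/3}\be_1+Q^2\varphi_{2/3}\be_1\big)\Big).
\end{align*}
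Solving for $A_3$ divides the coefficients of $\be_1^3$, $\be_1\be_2$, and $\be_3$ by $1-Q^5$, $1-Q^6$, and $1-Q^8$ respectively. After substituting $X_\infty$ and dividing by $c_{3,\infty}$, these three monomials become
\[
(1+Q)(1+Q+Q^2),\qquad Q(1+Q+Q^2),\qquad Q^3.
\]
The coefficients of the monomials $Y_\sigma$ are then the entries of the table in Section~\ref{sec fact}.

\begin{thebibliography}{99}

\bibitem{BCFG} M. Bhargava, J. Cremona, T. Fisher, and S. Gajovi\'c, \emph{The density of polynomials of degree $n$ over $\ZZ_p$ having exactly $r$ roots in $\QQ_p$}, Proc. Lond. Math. Soc. 124 (2022). arXiv:2101.09590.

\bibitem{BGMR} J. Buhler, D. Goldstein, D. Moews, and J. Rosenberg, \emph{The probability that a random monic $p$-adic polynomial splits into linear factors}, arXiv:math/0404057.

\bibitem{CEF} T. Church, J. Ellenberg, and B. Farb, \emph{Representation stability in cohomology and asymptotics for families of varieties over finite fields}, Contemp. Math. 620 (2014), 1--54.

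\bibitem{DeB} S. DeBacker, \emph{Homogeneity results for invariant distributions of a reductive $p$-adic group}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem{DD} I. Del Corso and R. Dvornicich, \emph{Uniformity over primes of tamely ramified splittings}, Manuscripta Math. 101 (2000).

\bibitem{GWY} Asvin G, Y. Wei, and J. Yin, \emph{A Chebotarev density theorem over $p$-adic fields}, arXiv:2212.00294.

\bibitem{Gor} E. Gorsky, \emph{Motivic integrals and functional equations}, St. Petersburg Math. J. 19 (2008).

\bibitem{Hyde} T. Hyde, \emph{Factorization statistics and the twisted Grothendieck--Lefschetz formula}, arXiv:1712.00071.

\bibitem{Hyde2} T. Hyde, \emph{Polynomial factorization statistics and point configurations in $\RR^3$}, arXiv:1802.00305.

\bibitem{KT} O. Kivinen and C.-C. Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, preprint (2022).

\bibitem{LS} E. Lapid and M. Shusterman, \emph{Supercuspidal, discrete, and elliptic densities for reductive groups over non-archimedean local fields}, arXiv:2611.09555.

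\bibitem{Liu} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{PT} D. Petersen and P. Tosteson, \emph{Factorization statistics and bug-eyed configuration spaces}, Geom. Topol. 25 (2021). arXiv:2004.06024.

\bibitem{SVP} J. Shen and R. Van Peski, \emph{Eigenvalues of $p$-adic random matrices}, arXiv:2601.06283.

\bibitem{Stanley} R. P. Stanley, \emph{Enumerative combinatorics}, vol.~1, 2nd ed., Cambridge University Press, 2012.

\bibitem{W89} J.-L. Waldspurger, \emph{Sur les germes de Shalika pour les groupes lin\'eaires}, Math. Ann. 284 (1989).

\bibitem{W95} J.-L. Waldspurger, \emph{Homog\'en\'eit\'e de certaines distributions sur les groupes $p$-adiques}, Publ. Math. IH\'ES 81 (1995).

\bibitem{Yin} J. Yin, \emph{Density of $p$-adic polynomials generating extensions with fixed splitting type}, arXiv:2211.10425.

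\end{thebibliography}

\end{document}
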